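# Two Agents Are Enough: A Complexity Trichotomy for Multistage Committee Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Multistage SNTV, $n$ agents vote in each of $\tau$ stages. Every stage needs a committee of at most $k$ candidates that collects at least $x$ votes, and consecutive committees may differ in at most $\ell$ candidates. Bredereck, Fluschnik, and Kaczmarczyk proved NP-hardness for two agents and left W[1]-hardness regarding $k+n$ open. We classify the problem for all fixed values of $n$, $x$, and $\ell$. It is polynomial-time solvable if $x=n$ or $\ell\ge 2x$, and NP-complete otherwise. In the latter case it is fixed-parameter tractable regarding $k$ if $\ell=0$, and XNLP-complete, hence W[$t$]-hard for every $t$, if $\ell\ge1$. In each XNLP-complete case we determine the optimal exponent of the running time up to an additive constant, assuming the Strong Exponential Time Hypothesis. For the revolutionary variant, we give polynomial kernels regarding $k+\tau$, $\ell+\tau$, and $x+\tau$, which answers the questions left open for that variant.

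## 1 Introduction

When a committee is elected repeatedly, it should follow the votes without changing too abruptly. Bredereck, Fluschnik, and Kaczmarczyk [4] modeled this tension by asking for a sequence of small, well-supported committees with few changes from one stage to the next.

Their hardness results need either a large committee or a large electorate. This leaves hope for a natural situation: a small board appoints a small team for each of many events. We show that this situation is intractable already for two agents and one change per stage. We also identify exactly which requirements on support and change make it tractable. Table 1 gives an overview.

| Problem | Setting | Previously | This work |
|---|---|---|---|
| MSNTV | $x=n$ or $\ell\ge2x$ | – | polynomial time |
| MSNTV | $x<n$, $\ell=0$ | NP-hard for $n=2$ | NP-complete, FPT for $k$ |
| MSNTV | $x<n$, $1\le\ell<2x$ | NP-hard for some values, XP for $k$ | NP-complete, XNLP-complete for $k$ |
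| MSNTV | parameter $x+\tau$ | FPT, PK open | no PK |
| RMSNTV | parameter $k+\tau$ or $\ell+\tau$ | FPT, PK open | PK |
| RMSNTV | parameter $x+\tau$ | XP, FPT open | FPT, PK |

*Table 1: Overview of results. The first three rows hold for every fixed choice of $n,x,\ell$. PK stands for polynomial kernel, and "no PK" assumes $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.*

### 1.1 Model and Example

We write $[r]=\{1,\dots,r\}$ and denote the input length by $N$. The following problem is from [4].

> **Multistage SNTV (MSNTV)**
>
> **Input:** A set $A$ of $n$ agents, a set $C$ of $m$ candidates, profiles $u_1,\dots,u_\tau\colon A\to C\cup\{\emptyset\}$, and integers $k,x\ge1$ and $\ell\ge0$.
>
> **Question:** Are there $C_1,\dots,C_\tau\subseteq C$ with $|C_t|\le k$ and $\operatorname{score}_t(C_t):=|u_t^{-1}(C_t)|\ge x$ for all $t\in[\tau]$, and $|C_t\triangle C_{t+1}|\le\ell$ for all $t\in[\tau-1]$?

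The *revolutionary* variant, RMSNTV, requires $|C_t\triangle C_{t+1}|\ge\ell$ instead. Our algorithms assume $k\le m$, $x\le n$, and $\ell\le2k$. This is harmless, since $k$ can be lowered to $m$ and instances violating one of the other bounds are easily decided.

The class XNLP [3, 9] consists of the problems with parameter $k$ that are nondeterministically solvable in $f(k)N^{O(1)}$ time and $f(k)\log N$ space, for a computable $f$. Hardness refers to parameterized logspace reductions and implies W[$t$]-hardness for all $t$ [3]. The Strong Exponential Time Hypothesis (SETH) implies that, for every $\varepsilon>0$, satisfiability of CNF formulas with $n_0$ variables cannot be decided in $2^{(1-\varepsilon)n_0}N^{O(1)}$ time. See [6] for other standard notions.

**Cache Management.** View the committee as a cache holding $k$ pages. If $(n,x,\ell)=(2,1,1)$, then every request names two pages, either of which can serve it. Between two requests there is time to load or to evict a single page. This is the smallest of our XNLP-complete cases.

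### 1.2 State of the Art and Our Contributions

Bredereck et al. [4] prove that MSNTV is NP-hard for $(n,x,\ell)=(2,1,0)$ and $(6,5,1)$. They also prove W[2]-hardness regarding $k$ when $n$ is unbounded, and give an $O(\tau m^{2k+1}n)$-time algorithm. They name W[1]-hardness regarding $k+n$ as a goal for future work. For RMSNTV, they ask for polynomial kernels regarding $k+\tau$ and $\ell+\tau$, and for fixed-parameter tractability regarding $x+\tau$. Kellerhals, Renken, and Zschoche [12] solve RMSNTV in $2^{O(\ell)}N^{O(1)}$ time. Later work on committee sequences treats other constraints or voting rules [7, 14], and to our knowledge the questions above have remained open.

The closest hardness results concern Multistage Vertex Cover, where each $C_t$ must be a vertex cover of a given graph, the $t$-th layer. Fluschnik, Niedermeier, Rohm, and Zschoche [10] prove W[1]-hardness regarding $k$. For one-edge layers and $\ell=1$, which corresponds to our case $(2,1,1)$, they prove NP-hardness and list the parameter $k$ as open. We take from their proof the idea of using up the permitted changes with fresh vertices and then counting all vertices ever selected.

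**Our Contributions.** Our main result classifies MSNTV for all fixed triples $(n,x,\ell)$ (Theorem 1). It raises the W[2]-hardness of [4] to XNLP-completeness while lowering the number of agents to two, which is the minimum unless $\mathrm{P}=\mathrm{NP}$. It also settles the open case of [10] (Corollary 1). We improve the factor $m^{2k+1}$ in the running time to essentially $m^k$ (Theorem 4), and show that this is nearly optimal even for two agents (Theorem 2). Finally, we answer the questions of [4] on parameters combined with $\tau$ (Theorem 5 and Proposition 1).

Proofs of statements marked with ★ are given in the appendix.

## 2 Limits of Computation with Few Agents

We begin with the classification. This section proves its hardness parts and XNLP membership. The algorithms follow in Section 3, and membership in NP is immediate.

**Theorem 1.** *Fix integers $n\ge x\ge1$ and $\ell\ge0$. Restricted to these values, MSNTV is*

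1. *polynomial-time solvable if $x=n$ or $\ell\ge2x$;*
2. *NP-complete, and fixed-parameter tractable regarding $k$, if $x<n$ and $\ell=0$;*
3. *NP-complete, and XNLP-complete regarding $k$, if $x<n$ and $1\le\ell<2x$.*

**Theorem 2.** *Fix $x<n$ and $1\le\ell<2x$, and let $\gamma:=6\ell+\lceil\ell/2\rceil+5$. Unless SETH fails, there are no $k\ge\gamma+2$ and $\varepsilon>0$ such that MSNTV with these values of $n,x,\ell,k$ is solvable in $O(N^{k-\gamma-\varepsilon})$ time.*

### 2.1 Counting Candidates in Time Windows

Both theorems rest on counting how many distinct candidates can serve within a window of consecutive stages.

**Observation 1.** *Every solution satisfies $|C_s\cup\dots\cup C_t|\le k+\ell(t-s)/2$ for all $s\le t$.*

*Proof.* Suppose that $a$ additions and $d$ removals occur between stages $s$ and $t$. The union has size at most $|C_s|+a$, and
$$2(|C_s|+a)=|C_s|+|C_t|+a+d\le2k+\ell(t-s).\qquad\square$$

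Conditions of this type are also sufficient, once we have decided which candidates each stage must contain.

**Lemma 1 (★).** *Let $R_1,\dots,R_\tau\subseteq C$ and $R_{s,t}:=R_s\cup\dots\cup R_t$. The following are equivalent.*

*(a) There are committees $C_t\supseteq R_t$ with $|C_t|\le k$ and $|C_t\triangle C_{t+1}|\le\ell$ throughout.*

*(b) There are integers $0\le\phi_1\le\dots\le\phi_\tau$ with $\phi_{t+1}-\phi_t\le\ell$ for all $t<\tau$ and*
$$|R_{s,t}|\le k+\lfloor\phi_t/2\rfloor-\lceil\phi_s/2\rceil\qquad\text{for all }s\le t.\tag{1}$$

*Moreover, if (a) holds, then one can achieve $\phi_\tau\le k+\ell\tau$.*

### 2.2 Simulating Large Sets with Few Agents

A stage offers a choice among at most $n$ candidates. We show that a series of stages can offer a choice among arbitrarily many, using only constantly many extra seats. We reduce from the following problem, which is Hitting Set when $r=1$.

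> **Window Hitting Set**
>
> **Input:** A set $V$, families $\mathcal F_1,\dots,\mathcal F_r$ of nonempty subsets of $V$, and integers $p\ge1$ and $h\ge0$ in unary.
>
> **Question:** Are there $X_1,\dots,X_r\subseteq V$ such that each $X_i$ intersects every set in $\mathcal F_i$, and $|X_i\cup\dots\cup X_j|\le p+(j-i)h$ for all $i\le j$?

**Lemma 2.** *Fix $x<n$ and $1\le\ell<2x$. Every instance of Window Hitting Set can be turned into an equivalent instance of MSNTV with these values, without abstentions, with $k=p+\gamma$, and with*
$$m+\tau=O\Big(|V|+r(h+1)+\sum_{i\in[r]}\sum_{S\in\mathcal F_i}|S|\Big).$$
*The instance is computable in logarithmic space. It is also computable in time near-linear in the input and output size.*

*Proof.* Add a new element $z$ to $V$, add the set $\{z\}$ to every family, and replace $p$ by $\kappa:=p+1$. This gives an equivalent instance. Let $\lambda:=\ell/2$ and $\beta:=3\ell+2$. Let $\delta:=1/2$ if $\ell$ is odd, and $\delta:=1$ otherwise.

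**Construction.** Set $k:=\kappa+2\beta+\lceil\lambda\rceil=p+\gamma$. The candidates are the elements of $V$ and the new candidates introduced below. There are two kinds of stages.

*Tests.* In the test $\langle a,b\rangle$, where $a=b$ is allowed, $x-1$ agents vote for $z$, one votes for $a$, and the other $n-x\ge1$ vote for $b$. Every committee of score at least $x$ contains $a$ or $b$. Both $\{z,a\}$ and $\{z,b\}$ have score at least $x$.

*Fillers.* In a filler of *load* $g\in\{0,\dots,x\}$, $x-g$ agents vote for $z$. Each other agent votes for its own *private* candidate, who receives no other vote in any stage. Every committee of score at least $x$ contains at least $g$ private candidates of this stage. Any $g$ of them together with $z$ have score $x$.

A filler is *heavy* if $g=\lambda+\delta$ and *light* if $g=\lambda-\delta$. Both values are integers in $\{0,\dots,x\}$, because $1\le\ell<2x$.

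*Set gadget.* This gadget combines the textbook splitting of long clauses with the triangles of the textbook reduction to Vertex Cover [11]. For each $i\in[r]$ and each $S=\{v_1,\dots,v_d\}\in\mathcal F_i$, introduce $d$ *triangles* $\{a_\nu,b_\nu,c_\nu\}$ of new candidates. Write $c_0:=a_1$ and $a_{d+1}:=c_d$. The gadget is a sequence of $d$ *blocks*. Block $\nu$ consists of the six tests
$$\langle a_\nu,b_\nu\rangle,\ \langle b_\nu,c_\nu\rangle,\ \langle a_\nu,c_\nu\rangle,\ \langle b_\nu,v_\nu\rangle,\ \langle c_{\nu-1},a_\nu\rangle,\ \langle c_\nu,a_{\nu+1}\rangle,$$
followed by $(3\ell-2)/\delta$ heavy fillers. We assign load $2$ to the first test of a block and load $0$ to the other five.

*Phases and pauses.* The *body* of phase $i$ is the concatenation of the gadgets for all sets in $\mathcal F_i$. *Phase* $i$ consists of $\beta/\delta$ heavy fillers, then the body, then another $\beta/\delta$ heavy fillers. The instance consists of phases $1,\dots,r$, with a *pause* of $(2\beta+h)/\delta$ light fillers between consecutive phases.

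The size and time bounds are immediate. A constant number of counters suffices to output the instance, so logarithmic space is enough.

**Loads.** Let $L(t)$ be the total load of the first $t$ stages, and let $G(t):=L(t)-\lambda t$. A heavy filler raises $G$ by $\delta$, and a light filler lowers it by $\delta$. Relative to its value before a block, $G$ stays in $[2-3\ell,2]$ during the block and returns to $0$ at its end. This gives three properties.

- **(G1)** $G$ equals $-(i-1)h$ just before phase $i$ and $2\beta-(i-1)h$ at its last stage. It lies between these values during the phase.
- **(G2)** $G$ decreases during every pause.
- **(G3)** During the body of phase $i$, and at the stage preceding it, $G+(i-1)h$ lies in $[\beta+2-3\ell,\beta+2]\subseteq[4,2\beta-2]$.

**Correctness.** $(\Rightarrow)$ Let $X_1,\dots,X_r$ be a solution to Window Hitting Set. Each $X_i$ contains $z$.

For the gadget of $S\in\mathcal F_i$, fix $\mu$ with $v_\mu\in X_i$. Choose two candidates from each triangle by omitting $c_\nu$ for $\nu<\mu$, omitting $b_\mu$, and omitting $a_\nu$ for $\nu>\mu$. For every test $\langle a,b\rangle$ of the gadget, one of $a,b$ is chosen or lies in $X_i$. If stage $t$ is this test, let $R_t$ consist of that candidate and $z$. If stage $t$ is a filler of load $g$, let $R_t$ consist of $z$ and $g$ private candidates of the stage. In both cases, $\operatorname{score}_t(R_t)\ge x$.

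We apply Lemma 1 with $\phi_t:=\ell(t-1)$. As $L$ is integral,
$$\lceil\lambda\rceil+\lfloor\lambda(t-1)\rfloor\ge\lfloor\lambda t\rfloor=L(t)-\lceil G(t)\rceil,\qquad \lceil\lambda(s-1)\rceil=L(s-1)-\lfloor G(s-1)\rfloor.$$
So (1) follows once we show
$$|R_{s,t}|-\big(L(t)-L(s-1)\big)\le\kappa+2\beta+\lfloor G(s-1)\rfloor-\lceil G(t)\rceil.\tag{2}$$

If the window $[s,t]$ lies within a pause, then the left side of (2) is $1$. By (G2), the right side is at least $\kappa+2\beta-1\ge1$.

Otherwise, let $i$ and $j$ be the first and the last phase meeting the window. Let $e_s:=1$ if stage $s$ lies in a body and $e_s:=0$ otherwise, and define $e_t$ likewise. By (G1)–(G3),
$$G(s-1)\ge-(i-1)h+4e_s,\qquad G(t)\le2\beta-(j-1)h-2e_t.$$
These bounds are integers. Hence, the right side of (2) is at least $\kappa+(j-i)h+4e_s+2e_t$.

We now count $R_{s,t}$. Its members in $V$ lie in $X_i\cup\dots\cup X_j$, so there are at most $\kappa+(j-i)h$ of them. The load of the window accounts for the private candidates, and for the chosen candidates of all triangles whose blocks start in the window.

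A triangle occurs only in its own block and in the adjacent blocks of its gadget. So a triangle whose block starts before $s$ can meet $R_{s,t}$ only if $s$ lies in that block or the next one. This adds at most $4e_s$ candidates. A triangle whose block starts after $t$ can meet $R_{s,t}$ only if $t$ lies in the preceding block. This adds at most $2e_t$ candidates. Thus (2) holds, and Lemma 1 yields a solution to MSNTV.

$(\Leftarrow)$ Let $C_1,\dots,C_\tau$ be a solution, and let $U_i$ be the union of the committees in phase $i$. By the first three tests of each block, $U_i$ contains at least two candidates of every triangle of phase $i$. Call such a triangle *full* if $U_i$ contains all three. Let $X_i$ consist of $U_i\cap V$ and, for each full triangle of phase $i$, its element $v_\nu$.

Suppose that $X_i$ misses some $S\in\mathcal F_i$. Then no triangle in the gadget of $S$ is full, and the fourth tests force $b_\nu\in U_i$ for all $\nu$. The test $\langle c_0,a_1\rangle$ gives $a_1\in U_i$. Whenever $a_\nu\in U_i$, we have $c_\nu\notin U_i$ and hence $a_{\nu+1}\in U_i$. For $\nu=d$ this contradicts $a_{d+1}=c_d$. So $X_i$ intersects every set in $\mathcal F_i$.

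For $i\le j$, let $s$ be the first stage of phase $i$ and $t$ the last stage of phase $j$. Private candidates and two candidates per triangle contribute at least $L(t)-L(s-1)$ members to $C_s\cup\dots\cup C_t$. Elements of $V$ and third candidates of full triangles contribute at least $|X_i\cup\dots\cup X_j|$ further members. By (G1),
$$L(t)-L(s-1)=\lambda(t-s+1)+2\beta-(j-i)h.$$
Observation 1 therefore gives
$$|X_i\cup\dots\cup X_j|\le k-\lambda-2\beta+(j-i)h=\kappa+(j-i)h+\lceil\lambda\rceil-\lambda.$$
The left side is an integer, so it is at most $\kappa+(j-i)h$. $\square$

### 2.3 Deriving the Lower Bounds

In Chained Multicolored Clique, the vertex set of a graph is partitioned into classes $V_{i,c}$ with $i\in[r]$ and $c\in[q]$, where we may assume $r\ge2$. Layer $i$ is the union of the classes $V_{i,1},\dots,V_{i,q}$. The task is to select one vertex from each class such that any two selected vertices in the same layer or in consecutive layers are adjacent. This problem is XNLP-complete regarding $q$ [3].

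*Proof of Theorem 1(3).* NP-hardness follows from Lemma 2 with $r=1$. For membership in XNLP, guess the committees stage by stage and store only the last two. This takes polynomial time and $O(k\log N)$ space.

For XNLP-hardness, we reduce Chained Multicolored Clique to Window Hitting Set on the same vertex set, with $p:=2q$ and $h:=q$. For $i\in[r-1]$, the family $\mathcal F_i$ contains

- the $2q$ classes of layers $i$ and $i+1$, and
- the set $(P\cup Q)\setminus\{v,w\}$ for all distinct classes $P,Q$ among these and all nonadjacent $v\in P$ and $w\in Q$.

If one of these sets is empty, then no valid selection exists and we output a fixed no-instance. The reduction needs logarithmic space.

$(\Rightarrow)$ Let $X_i$ consist of the selected vertices in layers $i$ and $i+1$. Then $X_i$ intersects every set in $\mathcal F_i$, and $|X_i\cup\dots\cup X_j|=(j-i+2)q=p+(j-i)h$.

$(\Leftarrow)$ As $|X_i|\le2q$, the set $X_i$ consists of exactly one vertex from each class of layers $i$ and $i+1$. By the sets of the second type, $X_i$ is a clique. The set $X_i\cup X_{i+1}$ meets $3q$ classes and has at most $3q$ elements, so $X_i$ and $X_{i+1}$ agree on layer $i+1$. Hence, the union of all $X_i$ is a valid selection.

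Lemma 2 now gives an equivalent instance of MSNTV with $k=2q+\gamma$. $\square$

*Proof of the hardness in Theorem 1(2).* We pad the reduction from Vertex Cover in [4]. Given a graph and a bound $p$, the candidates are the vertices and a new candidate $z$. Create a test $\langle v,w\rangle$ for every edge $\{v,w\}$, and one stage in which everybody votes for $z$. Since $\ell=0$, a solution is a single committee. For $k=p+1$, the solutions are exactly the sets consisting of $z$ and a vertex cover of size at most $p$. $\square$

*Proof of Theorem 2.* We use the variable grouping of Pătraşcu and Williams [13]. Let $p:=k-\gamma\ge2$, and assume without loss of generality that $\varepsilon\le1$. Split the $n_0$ variables of a CNF formula $\psi$ into $p$ groups of size at most $\lceil n_0/p\rceil$. Create one element for each assignment to each group. Create one set per group, containing its assignments, and one set per clause, containing the group assignments that satisfy it. A hitting set of size at most $p$ exists if and only if $\psi$ is satisfiable.

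Lemma 2 with $r=1$ and $h=0$ produces an equivalent instance with committee size $k$. Its length and its construction time are at most $2^{n_0/p}|\psi|^{O(1)}$. An $O(N^{p-\varepsilon})$-time algorithm would thus decide $\psi$ in $2^{(1-\varepsilon/p)n_0}|\psi|^{O(1)}$ time. $\square$

**Corollary 1.** *Multistage Vertex Cover is XNLP-complete regarding $k$, even if $\ell=1$ and every layer has exactly one edge.*

*Proof.* Membership follows as above. For hardness, take our instances with $(n,x,\ell)=(2,1,1)$. A stage with votes for $a\ne b$ becomes the edge $\{a,b\}$. A stage with two votes for $a$ becomes the edge $\{a,a'\}$, where $a'$ is a new vertex. Every old solution remains a solution. Conversely, replacing each $a'$ by $a$ in a new solution increases neither sizes nor symmetric differences, and gives an old solution. $\square$

## 3 Polynomial for Unanimity and for Constant Committee Size

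We now complete the proof of Theorem 1. In this section, $n$, $x$, and $\ell$ may be part of the input.

**Theorem 3.** *MSNTV is solvable in polynomial time if $x=n$ or $\ell\ge2x$, and in $n^kN^{O(1)}$ time if $\ell=0$.*

*Proof.* **Case 1: $x=n$.** Reject if some agent ever abstains. Otherwise, the score condition says that $C_t\supseteq R_t:=u_t(A)$. By Lemma 1, we must decide whether there are nonnegative integers $\phi_t$ with
$$\phi_{t+1}\ge\phi_t,\qquad\phi_t\ge\phi_{t+1}-\ell,\qquad\phi_t\ge2\big(|R_{s,t}|-k+\lceil\phi_s/2\rceil\big)\quad(s\le t).$$
Each constraint has the form $\phi_i\ge f(\phi_j)$ with $f$ nondecreasing.

Start with all variables equal to zero. While some constraint is violated, increase its left-hand variable by one. The current vector never exceeds any solution $\phi^*$ in any coordinate, because a violation implies $\phi_i<f(\phi_j)\le f(\phi_j^*)\le\phi_i^*$. By Lemma 1, we may therefore reject once a variable exceeds $k+\ell\tau$. If this never happens, we reach a solution after at most $\tau(k+\ell\tau)$ increments.

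**Case 2: $\ell\ge2x$.** In each stage, take $\min\{k,x\}$ candidates of highest score. They reach score $x$ if any committee of size at most $k$ does. Consecutive committees then differ in at most $2x\le\ell$ candidates.

**Case 3: $\ell=0$.** We seek a single committee, starting from the empty one. If the current committee has too low a score in some stage, then it must be extended by one of the at most $n$ candidates voted for in that stage. Branch on this choice, up to depth $k$. $\square$

Next, we nearly match Theorem 2. The algorithm of [4] compares all pairs of committees. We avoid this by making one change at a time.

**Theorem 4.** *MSNTV is solvable in $\tau(n+M)(k\log N)^{O(1)}$ time, where $M:=\sum_{i=0}^k\binom mi\le\min\{2^m,(m+1)^k\}$.*

*Proof.* Build the graph whose vertices are the $M$ committees of size at most $k$, two being adjacent if their symmetric difference is a single candidate. It has at most $kM$ edges. The distance between $X$ and $Y$ is $|X\triangle Y|$, since removals can be made before additions.

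Let $\mathcal S_t$ be the set of committees that end a valid sequence for the first $t$ stages. Then $\mathcal S_{t+1}$ consists of the committees within distance $\ell$ of $\mathcal S_t$ that have score at least $x$ in stage $t+1$. After tallying the votes of that stage, one breadth-first search from $\mathcal S_t$ finds them. Accept if $\mathcal S_\tau\ne\emptyset$. $\square$

For fixed $k$, the running time is $N^{k+1+o(1)}$. For $(n,x,\ell)=(2,1,1)$ and $k\ge14$, the optimal exponent under SETH thus lies between $k-12$ and $k+1$.

## 4 Efficient Data Reduction for Few Stages

A *polynomial kernel* is an equivalent instance, computable in polynomial time, whose size is polynomial in the parameter. Both models admit one regarding $m+\tau$ and regarding $n+\tau$ [4]. In the revolutionary model, each of the smaller parameters can replace $m$ or $n$.

**Theorem 5.** *RMSNTV admits polynomial kernels regarding $\ell+\tau$, regarding $k+\tau$, and regarding $x+\tau$. Moreover, it is solvable in $2^{O(x\tau^2)}N^{O(1)}$ time.*

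We assume $\ell\ge1$, since otherwise the stages are independent. For every stage $t$, fix a ranking of the candidates by nonincreasing score. We will reduce to the following compact variant.

> **Succinct RMSNTV**
>
> **Input:** A set $W$ of *named* candidates, each with a score for every stage; a number $m'$ of *anonymous* candidates, whose scores are zero; and integers $k_t,x_t,\ell_t$. All numbers are given in binary.
>
> **Question:** Are there committees $C_t$ with $|C_t|\le k_t$, total score at least $x_t$ in stage $t$, and $|C_t\triangle C_{t+1}|\ge\ell_t$ throughout?

For anonymous candidates, only their number in each committee matters.

**Observation 2.** *If $Y_1,\dots,Y_\tau$ are subsets of an ordered set of size $m'$ and $s_t=|Y_t|$, then*
$$|Y_t\triangle Y_{t+1}|\le m'-|s_t+s_{t+1}-m'|.$$
*Equality holds for all $t$ if the sets are alternately initial and final segments.*

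*Proof.* The bound equals $\min\{s_t+s_{t+1},\,2m'-s_t-s_{t+1}\}$. The symmetric difference lies in the union of the two sets, and also in the union of their complements. An initial and a final segment are disjoint or have disjoint complements, so they attain the bound. $\square$

### 4.1 Required Change and Number of Stages Combined

Let $T_t$ be the set of the $k$ highest-ranked candidates in stage $t$. Let $W_t$ be the set of candidates whose rank in stage $t$ lies in $(k-16\ell,\,k+16\ell]$. It suffices to deviate from $T_t$ on these borderline candidates.

**Lemma 3 (★).** *Every yes-instance of RMSNTV has a solution with $C_t\triangle T_t\subseteq W_t$ for all $t$.*

Let $W:=\bigcup_tW_t$. By Lemma 3, we may fix $C_t\setminus W=T_t\setminus W$. What remains is an equivalent instance of Succinct RMSNTV with $|W|\le32\ell\tau$, with $m'=0$, and with
$$k_t=k-|T_t\setminus W|,\qquad x_t=x-\operatorname{score}_t(T_t\setminus W),\qquad\ell_t=\ell-|(T_t\triangle T_{t+1})\setminus W|.$$

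### 4.2 Required Score and Number of Stages Combined

If $k\le x\tau+1$, then $\ell\le2x\tau+2$, and Section 4.1 gives an instance with $O(x\tau^2)$ named candidates. For larger $k$, most votes can be ignored.

**Lemma 4 (★).** *Let $k\ge x\tau+2$, and let $W$ consist of the candidates of rank at most $x\tau$ in some stage. Every yes-instance of RMSNTV has a solution with $\operatorname{score}_t(C_t\cap W)\ge x$ for all $t$.*

Hence, we may keep $k$, $x$, and $\ell$ and make all candidates outside $W$ anonymous. This gives an equivalent instance of Succinct RMSNTV with $|W|\le x\tau^2$.

*Proof of Theorem 5.* In polynomial time, we obtain an equivalent instance of Succinct RMSNTV with $|W|=O(\min\{\ell\tau,x\tau^2\})$ in which all numbers have absolute value $O(N)$.

By Observation 2, a solution is described by the pairs $(C_t\cap W,s_t)$, where $s_t$ counts the anonymous members of $C_t$. Every constraint involves one pair or two consecutive pairs. Thus Succinct RMSNTV is in NP, and dynamic programming over these pairs solves our instance in $4^{|W|}N^{O(1)}$ time. This proves the running time.

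If $N\ge2^{|W|}$, then this time is polynomial, and we output a constant-size equivalent instance. Otherwise, all numbers have $O(|W|)$ bits, so the succinct instance has length $O(\tau|W|^2)$. As RMSNTV is NP-hard [4, Theorem 1], a polynomial-time reduction maps it to an instance of RMSNTV of length $(\tau|W|)^{O(1)}$. This is polynomial in $x+\tau$, in $\ell+\tau$, and, since $\ell\le2k$, in $k+\tau$. $\square$

The conservative model behaves differently.

**Proposition 1.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, MSNTV has no polynomial kernel regarding $k+\ell+x+\tau$.*

*Proof.* Under this assumption, Set Cover has no polynomial kernel regarding the universe size [8] (see also [6, Chapter 15]). We may assume that the solution size $k$ is at most the universe size. As in the W[2]-hardness proof of [4], create one stage per element and set $x=1$ and $\ell=0$. For each set $S$, create a candidate and an agent. The agent votes for this candidate in the stages of the elements of $S$, and abstains otherwise.

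The solutions are exactly the covers of size at most $k$, and $k+\ell+x+\tau\le2\tau+1$. As MSNTV is in NP and Set Cover is NP-hard, a polynomial kernel for MSNTV would give one for Set Cover. $\square$

## 5 Conclusion and Discussion

A small electorate makes conservative elections with small committees tractable in only three situations, assuming $\mathrm{FPT}\ne\mathrm{W}[2]$: every agent must be satisfied, the committee never changes, or $x$ members can be replaced at once. In all other situations, SETH implies that the exponent of exhaustive search is optimal up to an additive constant.

**Comparison of the models.** Our results widen the gap between the two models observed in [4, 12]. The revolutionary problem has a polynomial kernel when $\tau$ is combined with any one of $k$, $\ell$, and $x$. The conservative problem presumably has none even when $\tau$ is combined with all three.

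**Future work.** We have not optimized the constant $\gamma$, and the exact exponent for two agents remains open. Our classification concerns the conservative model only. In particular, we do not know whether RMSNTV is polynomial-time solvable for $x=n$.

## Appendix

## A Additional Material for Section 2

### A.1 Proof of Lemma 1

The construction below uses the classical rules of evicting what is needed last [2] and fetching what is needed first [5]. A related prefetching problem is solved by linear programming in [1]. Restricting attention to the sizes $k-1$ and $k$ also appears in [10].

**(a) $\Rightarrow$ (b).** Let $a_t$ be $k$ plus the number of additions between stages $1$ and $t$. Let $d_t$ be $k-|C_1|$ plus the number of removals between these stages. Then $a_t-d_t=|C_t|$.

Put $\phi_t:=a_t+d_t-k$. We have $\phi_1=k-|C_1|\in[0,k]$ and $\phi_{t+1}-\phi_t=|C_t\triangle C_{t+1}|\in[0,\ell]$. In particular, $\phi_\tau\le k+\ell\tau$. From $a_t-d_t\le k$ we get $2(a_t-k)\le\phi_t\le2d_t$. Hence, for $s\le t$,
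$$|R_{s,t}|\le|C_s|+(a_t-a_s)=a_t-d_s\le k+\lfloor\phi_t/2\rfloor-\lceil\phi_s/2\rceil.$$

**(b) $\Rightarrow$ (a).** Put $a_t:=k+\lfloor\phi_t/2\rfloor$ and $d_t:=\lceil\phi_t/2\rceil$. Both sequences are nondecreasing, $a_t-d_t\in\{k-1,k\}$, and (1) reads $|R_{s,t}|\le a_t-d_s$. We construct committees with
$$|C_t|\le a_t-d_t\qquad\text{and}\qquad|R_{t,t'}\setminus C_t|\le a_{t'}-a_t\quad\text{for all }t'\ge t.\tag{3}$$
This gives $|C_t|\le k$ and, for $t'=t$, also $R_t\subseteq C_t$.

In stage $t$, order the candidates by the first $t'\ge t$ for which they belong to $R_{t'}$. Candidates with no such $t'$ come last. Each set $R_{t,t'}$ is an initial segment of this order.

If $t=1$, let $X:=C$. If $t>1$, obtain $X$ from $C_{t-1}$ by adding the first $a_t-a_{t-1}$ missing candidates, or all of them if there are fewer. We claim that $|R_{t,t'}\setminus X|\le a_{t'}-a_t$ for all $t'\ge t$. This is trivial for $t=1$. For $t>1$, property (3) for stage $t-1$ gives $|R_{t,t'}\setminus C_{t-1}|\le a_{t'}-a_{t-1}$. The additions lower the left side by $a_t-a_{t-1}$ or make it zero, which proves the claim.

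Let $C_t$ consist of the first $\min\{|X|,a_t-d_t\}$ members of $X$, and fix $t'\ge t$. If no member of $R_{t,t'}$ is dropped from $X$, then (3) follows from the claim. Otherwise, $C_t\subseteq R_{t,t'}$ and $|C_t|=a_t-d_t$, so
$$|R_{t,t'}\setminus C_t|\le(a_{t'}-d_t)-(a_t-d_t)=a_{t'}-a_t.$$
Thus (3) holds.

Finally, for $t>1$ we have $|X|\le a_t-d_{t-1}$, so at most $d_t-d_{t-1}$ candidates are dropped. Therefore,
$$|C_{t-1}\triangle C_t|\le(a_t-a_{t-1})+(d_t-d_{t-1})=\phi_t-\phi_{t-1}\le\ell.\qquad\square$$

## B Additional Material for Section 4

### B.1 Proof of Lemma 3

Call a committee sequence *close* if $|T_t\setminus C_t|\le2\ell$ and $|C_t\setminus T_t|\le2\ell$ for all $t$.

**Step 1: A close solution exists.** Take a solution minimizing $\sum_t|C_t\triangle T_t|$, and fix $t$. For each neighboring stage $t'=t\pm1$, pick $\ell$ members of $C_t\triangle C_{t'}$. Let $Y$ be the set of the at most $2\ell$ picked candidates. Changing $C_t$ outside $Y$ preserves both difference constraints.

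Since $|C_t|\le k=|T_t|$, we have $|C_t\setminus T_t|\le|T_t\setminus C_t|$, with equality if $|C_t|=k$. So we are done if $T_t\setminus C_t\subseteq Y$. Otherwise, let $c\in T_t\setminus(C_t\cup Y)$. By minimality, $c$ cannot be added to $C_t$, so $|C_t|=k$. Exchanging a member of $C_t\setminus(T_t\cup Y)$ for $c$ would not lower the score and would also contradict minimality. Hence $C_t\setminus T_t\subseteq Y$, and both differences have size at most $2\ell$.

**Step 2: Deviations can be moved into $W_t$.** Take a close solution minimizing $\sum_t|(C_t\triangle T_t)\setminus W_t|$, and suppose that there is some $c\in(C_t\triangle T_t)\setminus W_t$.

Call a neighboring stage $t'$ *near* if $|T_t\triangle T_{t'}|<9\ell$. If $t'$ is not near, then every close sequence satisfies $|C_t\triangle C_{t'}|\ge9\ell-8\ell=\ell$. If $t'$ is near, then $|T_t\setminus T_{t'}|=|T_{t'}\setminus T_t|<4.5\ell$. In that case, closeness gives
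$$|T_t\setminus C_{t'}|<6.5\ell\qquad\text{and}\qquad|C_{t'}\setminus T_t|<6.5\ell.$$

**Case 1: $c\in T_t\setminus C_t$.** The rank of $c$ is at most $k-16\ell$, so $|W_t\cap T_t|=16\ell>2\ell+2\cdot6.5\ell$. Thus some $d\in W_t\cap T_t$ belongs to $C_t$ and to $C_{t'}$ for every near $t'$. Replace $d$ by $c$ in $C_t$.

**Case 2: $c\in C_t\setminus T_t$.** The rank of $c$ exceeds $k+16\ell$, so $|W_t\setminus T_t|=16\ell$. By the same count, some $d\in W_t\setminus T_t$ belongs neither to $C_t$ nor to $C_{t'}$ for any near $t'$. Replace $c$ by $d$ in $C_t$.

In both cases, a candidate is replaced by a higher-ranked one, so the size is unchanged and the score does not drop. The sequence stays close, since $c$ and $d$ are both inside or both outside $T_t$. For each near $t'$, candidate $d$ enters $C_t\triangle C_{t'}$ and only $c$ can leave it. We obtain a close solution with a smaller sum, a contradiction. $\square$

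### B.2 Proof of Lemma 4

In any solution, each $C_t$ contains a *witness*, that is, a set $R_t$ with $|R_t|\le x$ and $\operatorname{score}_t(R_t)\ge x$. Choose a solution and witnesses minimizing $\sum_t|R_t\setminus W|$, and suppose that there is some $c\in R_t\setminus W$.

Let $R:=\bigcup_iR_i$, so $|R|\le x\tau$. The candidate $c\in R$ has rank greater than $x\tau$ in stage $t$. Hence, some candidate $d$ of rank at most $x\tau$ in stage $t$ lies outside $R$. We rearrange the candidates outside $R$ so that $d$ joins $C_t$.

Let $m':=|C\setminus R|$, which is at least $2$ because $m\ge k\ge x\tau+2$. Put
$$s_i:=|C_i\setminus R|,\qquad\pi(s):=\min\{m'-1,\max\{1,s\}\}.$$
The map $\pi$ does not increase distances and satisfies $m'-\pi(s)=\pi(m'-s)$. Therefore,
$$|\pi(s_i)+\pi(s_{i+1})-m'|=|\pi(s_i)-\pi(m'-s_{i+1})|\le|s_i+s_{i+1}-m'|.\tag{4}$$

Order $C\setminus R$ with $d$ first. For each $i$, replace $C_i\setminus R$ by the initial segment of size $\pi(s_i)$ if $i\equiv t\pmod2$, and by the final segment of that size otherwise.

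By Observation 2 and (4), no symmetric difference shrinks. A committee grows only if $s_i=0$, and then its new size is at most $x\tau+1\le k$. All witnesses are kept. So we have a solution, and $d\in C_t$ because $\pi(s_t)\ge1$.

Now replace $c$ by $d$ in $R_t$. The result is again a witness, since $d$ is ranked above $c$ in stage $t$. As $d\in W$, this contradicts minimality. $\square$
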